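\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{ex}{Example}
\newtheorem{rmk}{Remark}
\newcommand\Sc{\mathfrak S}
\newcommand\cE{\mathcal E}
\newcommand\cS{\mathcal S}
\newcommand\li{\mathsf i}
\newcommand\ls{\mathsf s}
\newcommand\bw{\mathbf w}
\newcommand\ep{\epsilon}
\newcommand\seg[2]{\langle #1,#2\rangle}
\newcommand\defn[1]{\textbf{#1}}
\DeclareMathOperator{\Span}{span}

\title[Clans and cuttings]{Clans and cuttings: almost separated descents\\ for double Schubert polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Knutson and Zinn-Justin gave a positive rule for products of Schubert polynomials with almost separated descents, but only nonequivariantly. We give a rule for the product $\Sc_\pi(x;y)\Sc_\rho(x;z)$ of double Schubert polynomials in which every term is a product of differences $y_j-z_i$. It covers all almost separated pairs, and also families whose descent sets overlap in arbitrarily many places. For a smaller class we obtain a Graham-positive rule at $z=y$. This class contains the product of a factorial Schur polynomial in $k$ variables by any double Schubert polynomial with at most one descent before $k$, or at most one after $k$. Both rules come from a Pieri formula for Borel orbit closures, proved using a quiver of type $D$.
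\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For Schubert polynomials and equivariant cohomology we rely on \cite{AF}.

\subsection{Double Schubert polynomials}
Let $\partial_i$ be the divided difference operator in $x_i,x_{i+1}$. The double Schubert polynomials, indexed by $w\in\cS_\infty$, are determined by
\[
\Sc_{n\ldots21}(x;y)=\prod_{i+j\le n}(x_i-y_j),\qquad
\Sc_w=\partial_i\Sc_{ws_i}\quad\text{if }w(i)<w(i+1).
\]
We study the coefficients in
\[
\Sc_\pi(x;y)\,\Sc_\rho(x;z)=\sum_\sigma c^{\pi\rho}_\sigma(y;z)\,\Sc_\sigma(x;y).
\]
They are homogeneous of degree
\[
\delta:=\ell(\pi)+\ell(\rho)-\ell(\sigma).
\]
Setting $z=y$ gives the structure constants of the equivariant cohomology of flag varieties, and setting $y=z=0$ gives the ordinary ones.

Geometry provides two kinds of positivity. The coefficient $c^{\pi\rho}_\sigma(y;z)$ is a polynomial with nonnegative coefficients in the differences $y_j-z_i$ \cite{GX}. Its specialization $c^{\pi\rho}_\sigma(y;y)$ is one in the differences $y_j-y_i$ with $j>i$ \cite{Gr}; this is \defn{Graham positivity}. A formula that displays the first kind need not display the second.

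Throughout, $n$ is large enough that $\pi,\rho,\sigma\in\cS_n$, and $[d]=\{1,\ldots,d\}$.

\subsection{Descents and crossings}\label{ssec:kappa}
Write $D(w)$ for the descent set of $w$. The pair $(\pi,\rho)$ has \defn{almost separated descents} if, for some $r\le s$,
\begin{equation}\label{eq:almost}
D(\rho)\subseteq[r]\cup\{s\},\qquad D(\pi)\subseteq\{r\}\cup\{s,s+1,\ldots\}.
\end{equation}
It has \defn{separated descents} if one can take $r=s$. In the language of \cite{KZ3}, these are the pairs of overlap at most $2$ and at most $1$.

Our hypothesis is weaker. Erase the entries $1,\ldots,i$ from the one-line notation of $\rho$, and let $R_i=\{a\in[n]:\rho(a)>i\}$ be the set of surviving places. For each descent of the surviving word, record the set of surviving places to its left. Let $\cE_i$ be the resulting chain of subsets of $R_i$. For $D\subseteq[n-1]$, define the \defn{crossing number}
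\[
\kappa(D,\rho):=\max_{i\ge0}\ \#\{(J,d)\in\cE_i\times D:\ J\not\subseteq[d]\text{ and }[d]\not\subseteq J\}.
\]
We will need $\kappa(D,\rho)\le1$. Here are three sources of such pairs.
\begin{itemize}
\item Suppose $D(\rho)\subseteq[r]\cup\{s\}$ and $D\subseteq\{r\}\cup\{s,s+1,\ldots\}$. Each $J\in\cE_i$ is contained in $[r]$ or equals $R_i\cap[s]$, so the only possible crossing is $(R_i\cap[s],r)$. Hence \eqref{eq:almost} implies $\kappa(D(\pi),\rho)\le1$.
\item A crossing exhibits a pattern $132$ in $\rho$. So if $\rho$ is dominant, then $\kappa(D,\rho)=0$ for every $D$.
\item Suppose the first $a$ entries of $\rho$ are its largest, so that $\rho$ is a skew sum of $\rho'\in\cS_a$ and $\rho''$. Directly from the definition, $\kappa(D,\rho)$ is the larger of $\kappa(D\cap[a-1],\rho')$ and $\kappa(\{d-a:d\in D,\,d>a\},\rho'')$. Almost separated problems can therefore be stacked, which gives unbounded overlap. For instance, $\kappa(D,465132)\le1$ for every $D$.
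\end{itemize}

\subsection{From subspaces to clans, and back}\label{ssec:clans}
Let $V=\mathbb C^n$, with basis $\ep_1,\ldots,\ep_n$. A \defn{diamond} is a family of subspaces
\[
I_1\subseteq\cdots\subseteq I_p\subseteq E\cap F,\qquad
E+F\subseteq S_1\subseteq\cdots\subseteq S_q=V,
\]
with $p\ge0$ and $q\ge1$. To describe diamonds we use the ordered alphabet
\[
\li_1<\cdots<\li_p<\ls_1<\cdots<\ls_q<1<\cdots<n,
\]
whose last $n$ letters are called \defn{positions}. A \defn{piece} is one of the following:
\begin{itemize}
\item a \defn{segment} $\seg ub$, where $b$ is a letter and $u$ is $E$, $F$, or a letter less than $b$;
\item an \defn{arc} $a\frown b$, where $a<b$ are letters.
\end{itemize}
A \defn{clan} is a collection of pieces in which each position occurs exactly once, and each piece has one of the forms below, with $j,k$ positions.
\[
\begin{array}{c|l@{\qquad\qquad}c|l}
\li_a\frown j&\ep_j\in I_a & \seg Ej&\ep_j\in E\\
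\ls_1\frown j&\ep_j\in E\cap F & \seg Fj&\ep_j\in F\\
k\frown j&\ep_j\in E,\ \ \ep_k+\ep_j\in F & \seg{\ls_b}j&\ep_j\in S_b
\end{array}
\]
The \defn{standard diamond} of a clan is the smallest diamond satisfying the conditions written next to its pieces. An arc between two positions is \defn{proper}. Clans without proper arcs correspond exactly to diamonds of coordinate subspaces.

\subsection{Insertion, cutting and shrinking}\label{ssec:moves}
The \defn{key} of a segment $\seg ub$ is $b$. The key of an arc $a\frown b$ is $a$.

\subsubsection*{Insertion}
To insert $\seg ut$ into a multiset of pieces, list the following pieces, breaking ties by decreasing key:
\begin{enumerate}
\item[(i)] the segments $\seg ab$ in which $a$ is a letter with $a\le t$ (and $a>u$, if $u$ is a letter), by decreasing $a$;
\item[(ii)] then, if $u=E$, all arcs $a\frown b$ and segments $\seg Fb$, by decreasing $b$. If $u=F$, use the segments $\seg Eb$ instead of $\seg Fb$.
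\end{enumerate}
Walk along the list carrying a letter $t'$, initially $t$. On meeting a piece whose key is larger than $t'$, act as follows.
\begin{itemize}
\item If the piece is $\seg Eb$ or $\seg Fb$, replace it by $t'\frown b$ and stop.
\item Otherwise exchange its key with $t'$. If this produces $\seg aa$, delete it.
\end{itemize}
If the walk finishes without stopping, add the piece $\seg u{t'}$. The \defn{value} of a word of segments is the result of inserting them, from left to right, into the empty multiset.

\subsubsection*{Cutting}
The \defn{word} of a clan has two parts. For the first, take $j=1,\ldots,n$ in turn. Write $\seg Ej$ or $\seg Fj$ if the clan has that piece, and write $\seg Ej\seg Fa$ if it has an arc $a\frown j$. The second part lists the pieces $\seg{\ls_b}j$ by increasing $j$.

To \defn{cut} a segment $\seg Ej$ of this word, replace it by $\seg Ek\seg kj$ for some letter $k<j$. A \defn{cutting} of the clan is a choice of at most one cut in each $\seg Ej$, such that the value of the new word is again a clan. That value is the \defn{result} of the cutting. The segments $\seg Ej$ left uncut are its \defn{rests}.

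\subsubsection*{Shrinking}
To shrink a clan at level $l\in\{0,\ldots,p\}$, list its segments $\seg Eb$ and its arcs $a\frown b$ with $a\notin\{\li_1,\ldots,\li_l\}$, by increasing $b$. Pick up the key $t$ of the first piece. Delete that piece if it is a segment, and replace it by $\seg Fb$ if it is an arc $a\frown b$. Walk along the rest of the list, exchanging $t$ with each key smaller than $t$. If the final $t$ is a position, add the piece $\seg{\ls_1}t$.

\subsection{The rule}\label{ssec:rule}
Fix $D$ and $\rho$ with $\kappa(D,\rho)\le1$. At time $i$, a \defn{run} holds a subspace $V_J$ for each $J\in\cE_i$, and a separate subspace $V_{[d]}$ for each $d\in D$. We put $V_{[n]}=V$. A run \defn{from $\sigma$} starts at time $0$ with $V_J=\Span(\ep_{\sigma(a)}:a\in J)$, and likewise for the $V_{[d]}$.

While $\cE_{i-1}$ is nonempty, the run performs the following step $i$. Put $m=\rho^{-1}(i)$ and $J^-=J\setminus\{m\}$. Let $K$ be the largest member of $\cE_{i-1}$, and let $d\in D\cup\{n\}$ be minimal with $[d]\not\subseteq K^-$.
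\begin{enumerate}
\item Put $E=V_K$ and $F=V_{[d]}$. The $I$'s are the other $V_J$ with $J\in\cE_{i-1}$, together with the $V_{[d']}$ for $d'<d$. The $S$'s are the $V_{[d']}$ for $d'>d$, together with $V$. Both families are ordered by inclusion of index sets. This is a standard diamond (Lemma~\ref{lem:welldefined}). Take its clan.
\item If $m\in K$, shrink the clan at level $l$, where $l$ is the number of $I$'s whose index set omits $m$. In either case, rename $V_J$ as $V_{J^-}$ for every $J\in\cE_{i-1}$.
\item Choose a cutting and pass to its result. A rest $\seg Ej$ is said to be \defn{at $(i,j)$}.
\item Return to the standard diamond, and discard each renamed $V_{J^-}$ with $J^-\notin\cE_i$. If $E$ is discarded, replace each generator $\ep_k+\ep_j$ of $F$ by $\ep_j$.
\end{enumerate}
All the choices are made in (3). At the end only a coordinate flag $(V_{[d]})_{d\in D}$ remains. The run goes \defn{to $\pi$}, where $\pi$ is the permutation with $D(\pi)\subseteq D$ and $V_{[d]}=\Span(\ep_{\pi(1)},\ldots,\ep_{\pi(d)})$.

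\begin{thm}\label{thm:main}
Suppose $D\supseteq D(\pi)$ and $\kappa(D,\rho)\le1$. Then for every $\sigma$,
\[
c^{\pi\rho}_\sigma(y;z)=\sum\ \prod_{\text{rests at }(i,j)}(y_j-z_i),
\]
where the sum is over the runs from $\sigma$ to $\pi$ with exactly $\delta$ rests. In particular this holds, with $D=D(\pi)$, for every pair with almost separated descents.
\end{thm}

When $\delta=0$, the ordinary Schubert structure constant is thus the number of runs without rests.

\begin{ex}\label{ex:main}
Take $\pi=\sigma=213$, $\rho=132$ and $D=\{1\}$. Then $\cE_0=\{\{1,2\}\}$, $\cE_1=\{\{2\}\}$ and $\cE_2=\varnothing$. Both steps have $p=0$ and $q=1$. We omit the piece $\seg{\ls_1}3$, which never changes.

The initial clan $\{\seg E1,\ \ls_1\frown2\}$ shrinks to $\alpha=\{1\frown2\}$, whose word is $\seg E2\seg F1$. The only cut that yields a clan is at the letter $1$: the value of $\seg E1\seg12\seg F1$ is $\beta=\{\seg E1,\seg F2\}$. No cut of $\beta$ yields a clan, and step $2$ has no shrinking. So there are three runs,
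\[
\alpha\to\alpha\to\alpha,\qquad \alpha\to\alpha\to\beta,\qquad \alpha\to\beta\to\beta,
\]
all going to $213$. The last two have $\delta=1$ rest, and their weights are $y_2-z_1$ and $y_1-z_2$. Indeed
\[
(x_1-y_1)(x_1+x_2-z_1-z_2)=\Sc_{312}+\Sc_{231}+(y_1+y_2-z_1-z_2)\,\Sc_{213}.
\]
\end{ex}

\subsection{Graham positivity}
At $z=y$ the two terms in Example~\ref{ex:main} cancel. Such cancellation can be avoided by starting the runs from one of the factors. Given $D$, let $W_D$ be the group generated by the $s_i$ with $i\in[n-1]\setminus D$. Let $\bar w$ be the shortest element of $w_0wW_D$, where $w_0=n\ldots21$.

\begin{thm}\label{thm:graham}
Put $D=D(\pi)\cup D(\rho)$, and suppose $\kappa(D,\rho)\le1$. If $D(\sigma)\subseteq D$, then
\[
c^{\pi\rho}_\sigma(y;y)=\sum\ \prod_{\text{rests at }(i,j)}(y_{n+1-j}-y_i),
\]
where the sum is over the runs from $\bar\pi$ to $\bar\sigma$ with exactly $\delta$ rests, all in the triangle $i+j\le n$. Every factor is Graham positive. If $D(\sigma)\not\subseteq D$, the coefficient is zero.
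\end{thm}

\begin{cor}\label{cor:onesided}
Theorem~\ref{thm:graham} yields a Graham-positive rule for each pair satisfying \eqref{eq:almost} in which $\rho$ has no descent before $r$, or $\pi$ has no descent after $s$. In particular it does so for the product of a factorial Schur polynomial in $x_1,\ldots,x_k$ by $\Sc_w(x;y)$, whenever $w$ has at most one descent before $k$, or at most one descent after $k$.
\end{cor}

\begin{rmk}
Suppose $v\in W_{D(\pi)}$ and $\ell(\rho v)=\ell(\rho)+\ell(v)$. Then $\Sc_\pi\Sc_\rho=\partial_v(\Sc_\pi\Sc_{\rho v})$, so it is enough that $(\pi,\rho v)$ satisfy the hypothesis of Theorem~\ref{thm:graham}. For separated descents one can make $\rho v$ dominant, so all those pairs are covered as well.
\end{rmk}

\begin{rmk}\label{rmk:short}
One would most like a Graham-positive rule for \emph{every} almost separated pair, and we fall short of this. If $\rho$ has a descent before $r$ and $\pi$ has one after $s$, then Theorem~\ref{thm:graham} need not apply. Theorem~\ref{thm:main} still computes $c^{\pi\rho}_\sigma(y;y)$, but possibly with cancellation. We also prove nothing about Grothendieck polynomials, so the $K$-theoretic part of \cite[Thm.~2]{KZ3} is not recovered.
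\end{rmk}

\subsection{Plan of the paper}
In \S\ref{sec:setup} we translate diamonds into quiver representations. In \S\ref{sec:moves} we interpret the three moves geometrically; the central result is Proposition~\ref{prop:pieri}. The theorems are proved in \S\ref{sec:proofs}, and \S\ref{sec:compare} compares them with other rules.

\subsection{Relations to prior work}
Knutson and Zinn-Justin \cite{KZ3} treat separated descents in equivariant $K$-theory, with Graham positivity; see also \cite{Ko,Hu}. For almost separated descents their Schubert rule is nonequivariant, and they write that they do not expect a version for double Schubert polynomials.

Independent secondary variables go back to Molev and Sagan \cite{MS}. Positive rules for $c^{\pi\rho}_\sigma(y;z)$ with separated descents are due to Fan, Guo and Xiong \cite{FGX}, who include $K$-theory, and to Samuel \cite{Sa1}, who also treats dominant $\rho$. These pairs have $\kappa(D(\pi),\rho)=0$. Samuel \cite{Sa2} has since handled dominant $\pi$, and separated descents with $y$ and $z$ attached to the opposite factors. Those cases are not contained in ours.

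The products in Corollary~\ref{cor:onesided} include those on two-step flag varieties, for which Graham-positive rules are known \cite{Bu,KZ1}. The rules for three-step flag varieties \cite{KZ1}, inverse Grassmannian permutations \cite{CFXY} and two-row Schur polynomials \cite{Yu} have different hypotheses. We know of no earlier rule, even a nonequivariant one, covering all pairs with $\kappa(D(\pi),\rho)\le1$.

Several of our tools are borrowed. Combining a Pieri rule with divided differences is the strategy of \cite{Sa1}. Borel orbits on pairs of subspaces, and their link with type $D$ quivers, are studied in \cite{MWZ,Sm,KR}. Clans were applied to structure constants in \cite{Wy,PW,CFXY}. There a Richardson variety is itself an orbit closure, whereas here orbits appear only as intermediate states. Generic extensions and the varieties $Z_\bw$ of \S\ref{sec:moves} are Reineke's \cite{Re1,Re2}.

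\section{Setup of proofs}\label{sec:setup}

\subsection{Structure constants as integrals}
Let $C_j=\Span(\ep_1,\ldots,\ep_j)$. Let $B\subset GL(V)$ be the stabilizer of this flag, and $T$ the diagonal torus. We work in equivariant cohomology, with $y_j=c_1^T((C_j/C_{j-1})^*)$ and with the $z_i$ adjoined as indeterminates. On a flag variety, $x_1,\ldots,x_k$ denote the Chern roots of the dual of the tautological subbundle of rank $k$.

Let $Fl_D$ be the variety of flags with dimensions in $D$. For $D(w)\subseteq D$, let $X_w$ and $X^w$ be the closures of the orbits of the coordinate flag $w$ under $B$ and under the opposite Borel subgroup. We use the following standard facts \cite{AF}: $\dim X_w=\ell(w)$, the class $[X^w]$ is $\Sc_w(x;y)$, and $\int_{X_v}[X^w]=\delta_{vw}$. In the complete flag variety, $\int_{X_\sigma}$ extracts the coefficient of $\Sc_\sigma(x;y)$ from a polynomial. Thus
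\begin{equation}\label{eq:integral}
c^{\pi\rho}_\sigma(y;z)=\int_{X_\sigma}\Sc_\pi(x;y)\,\Sc_\rho(x;z).
\end{equation}

The next lemma explains why no multiplicities appear in the rule.

\begin{lem}\label{lem:degree}
Let $f:Z\to X$ be a proper surjection of irreducible varieties, equivariant for a connected algebraic group. Suppose $X$ has a dense orbit with connected stabilizer. Then $f_*[Z]=[X]$ if $\dim Z=\dim X$, and $f_*[Z]=0$ otherwise.
\end{lem}

\begin{proof}
Only the case of equal dimensions needs an argument. Every orbit lying over the dense orbit of $X$ has dimension at least $\dim Z$, so there is exactly one such orbit. The general fiber is therefore a finite homogeneous space for a connected group, hence a point.
\end{proof}

The stabilizer in $B$ of a family of subspaces is the group of units of an algebra, and so is the automorphism group of a quiver representation. Such a group is open in a vector space, hence connected. So the lemma applies to every orbit closure below.

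\subsection{The quiver}
Fix the dimensions of the members of a diamond, and let $Y$ be the smooth projective variety of all such diamonds. For a clan $\gamma$, let $X_\gamma\subseteq Y$ be the closure of the $B$-orbit of its standard diamond.

Consider the quiver with vertices $E$, $F$, and $W_a$ for each letter $a$. There are arrows from $E$ and from $F$ to the first $W_a$, and from each $W_a$ to the next. We combine the two initial arrows into a map out of $E\oplus F$, and give the name $a$ to the map with target $W_a$. A vector \defn{dies by $b$} if its image in $W_b$ is zero.

Each piece names a representation, given by generators and relations:
\begin{itemize}
\item $\seg ub$ has one generator, at the vertex $u$ (meaning $W_u$ if $u$ is a letter), which dies by $b$;
\item $a\frown b$ has generators $e\in E$ and $f\in F$, where $f-e$ dies by $a$, and both $e$ and $f$ die by $b$.
\end{itemize}
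So $\seg ub$ is one-dimensional at $u$ and at each later vertex before $W_b$. On dimension vectors,
\begin{equation}\label{eq:dimarc}
\dim(a\frown b)=\dim\seg Ea+\dim\seg Fb=\dim\seg Eb+\dim\seg Fa.
\end{equation}
A multiset of pieces stands for their direct sum.

A diamond gives the representation
\[
W_{\li_a}=(E\oplus F)/\{(v,-v):v\in I_a\},\qquad W_{\ls_b}=S_b,\qquad W_j=V/C_j,
\]
in which the map $\ls_1$ is induced by addition. For the standard diamond of $\gamma$, this is the direct sum of the pieces of $\gamma$. The generators are the vectors in the table of \S\ref{ssec:clans}.

Let $\mathbf G$ be the group of changes of basis, acting on the space of all representations of this dimension vector. Let $U$ be the open set where the maps $\li_1,\ldots,\li_p$ and $1,\ldots,n$ are surjective, the maps $\ls_2,\ldots,\ls_q$ are injective, and $E$ and $F$ each inject into $W_{\ls_1}$.

\begin{lem}\label{lem:quiver}
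\textup{(a)} The $\mathbf G$-orbits in $U$ correspond to the $B$-orbits in $Y$, with the same codimensions and closure relations. There is an isomorphism $H^*_{\mathbf G}(U)\cong H^*_T(Y)$ matching the classes of orbit closures. It matches the two bundles called $E$, and it matches the kernel of the map $j$ with $C_j/C_{j-1}$.

\textup{(b)} A multiset of pieces with this dimension vector lies in $U$ if and only if it is a clan.
\end{lem}

\begin{proof}
(a) Identify $W_{\ls_q}$ with $V$. A point of $U$ determines a complete flag, formed by the kernels of $V\to W_j$. It also determines subspaces $E,F,S_b\subseteq V$. The kernel of $E\oplus F\to W_{\li_a}$ maps to zero in $V$, so it has the form $\{(v,-v):v\in I_a\}$ for a subspace $I_a\subseteq E\cap F$.

These data determine the representation up to a unique change of basis at the vertices other than $V$. Hence $U$ is a $GL(V)$-equivariant principal bundle over $Y\times GL(V)/B$ for the remaining factors of $\mathbf G$. The assertions follow.

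(b) The surjectivity conditions exclude exactly the segments that begin at some $\li_a$ or at a position. The injectivity of $\ls_2,\ldots,\ls_q$ excludes exactly the segments ending at one of these letters and the arcs involving one of them. The last condition excludes exactly the pieces $\seg Eb$, $\seg Fb$ and $a\frown b$ with $b\le\ls_1$. What remains are the forms allowed in a clan. Finally, the surjective map $j$ has a one-dimensional kernel, so the position $j$ occurs exactly once.
\end{proof}

\section{The geometry of the moves}\label{sec:moves}

\subsection{Insertion}
Let $\bw=w_1\cdots w_N$ be a word of segments. Let $Z_\bw$ be the variety of representations $M$, on fixed vector spaces, together with a chain of subrepresentations
\[
0=M^0\subset M^1\subset\cdots\subset M^N=M,\qquad \dim M^h/M^{h-1}=\dim w_h.
\]
It is a vector bundle over a product of flag varieties, whose fibers consist of block triangular matrices. So it is smooth and irreducible. The map $f_\bw$ that forgets the chain is proper.

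\begin{lem}\label{lem:insertion}
The image of $f_\bw$ is the closure of the orbit of the value of $\bw$.
\end{lem}

\begin{proof}
We use induction on $N$. Let $w_N=\seg ut$, and let $M$ be the value of $w_1\cdots w_{N-1}$. By symmetry we may assume $u\ne F$.

A general point of $Z_\bw$ is obtained from a general point of $Z_{w_1\cdots w_{N-1}}$ by choosing general images for the additional basis vectors. Its representation $\widetilde M$ therefore arises from $M$ by adjoining a generator $g$ at the vertex $u$, with one relation: the image of $g$ in $W_t$ is a general vector $\xi\in M_t$. By changing $g$, we may change $\xi$ by any vector in the image of $M_u$.

Give each listed piece a distinguished vector $v$. For a segment this is its generator, and for an arc it is $f-e$. In both cases $v$ dies by the key. The distinguished vectors of the listed pieces with key larger than $t$ give a basis of $M_t$ modulo the image of $M_u$.

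Suppose $P'$ precedes $P$ in the list and has a key at least as large. Then there is a homomorphism $\phi:P'\to P$ sending the basis vector of $P'$ to that of $P$, modulo the image of $M_u$:
\begin{itemize}
\item If $P'=\seg ab$ has type (i), send its generator to the image in $W_a$ of the distinguished vector of $P$.
\item If both pieces have type (ii), send $f'\mapsto f$, and also $e'\mapsto e$ if $P'$ is an arc. Here $e=0$ when $P$ is a segment.
\end{itemize}
The order of the list and the inequality between keys show that the relations are respected. An automorphism $1-\lambda\phi$ of $M$ then removes the component of $\xi$ on $P$.

After these operations and a rescaling, $\xi$ is the image of $v_1+\cdots+v_r$. Here $v_1,\ldots,v_r$ belong to the pieces $P_1,\ldots,P_r$ on which the insertion acts, whose keys satisfy $t=k_0<k_1<\cdots<k_r$. Put
\[
g_s=g-\sum_{s'\ge s}v_{s'}.
\]
This vector is formed in $W_a$ if $P_s=\seg a{k_s}$ has type (i), and in $E\oplus F$ otherwise. Its image in $W_t$ is that of $\sum_{s'<s}v_{s'}$, so it dies by $k_{s-1}$.

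If $P_s$ has type (i), then $g_s$ satisfies the relation of $\seg a{k_{s-1}}$. If $P_s$ is an arc $k_s\frown b$ or a segment $\seg Fb$, put
\[
e'_s=g+\sum_{s'\ge s}e_{s'},\qquad f'_s=\sum_{s'\ge s}f_{s'}.
\]
Then $e'_s-f'_s=g_s$, and $f'_s$ dies by $b$. So these two vectors satisfy the relations of $k_{s-1}\frown b$.

Finally, $g$ dies by $k_r$, so it satisfies the relation of $\seg u{k_r}$. A segment $\seg Fb$ can occur only as $P_r$. In that case $g=e'_r$, and we do not use $g$ separately.

The new vectors and the untouched pieces generate $\widetilde M$. Hence the multiset produced by insertion surjects onto $\widetilde M$. Exchanging keys preserves the total dimension vector, and by \eqref{eq:dimarc} so does forming an arc. The surjection is therefore an isomorphism.
\end{proof}

\subsection{Cutting}
On $Y$, let $\chi(z)=\prod_{a=1}^{\dim E}(x_a-z)$, where the $x_a$ are the Chern roots of $E^*$.

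\begin{prop}\label{prop:pieri}
Let $\gamma$ be a clan. If a cutting of $\gamma$ has $k$ cuts and result $\gamma'$, then $X_{\gamma'}\subseteq X_\gamma$ and $\dim X_{\gamma'}\le\dim X_\gamma-k$. Moreover
\[
\chi(z)\,[X_\gamma]=\sum\Big(\prod_{\text{rests }\seg Ej}(y_j-z)\Big)[X_{\gamma'}],
\]
summed over the cuttings for which equality holds in the dimension bound.
\end{prop}

\begin{proof}
Let $\bw$ be the word of $\gamma$. We first show that $Z_\bw$ is birational to the orbit closure of $\gamma$.

Each $\seg Ej$, $\seg Fj$ or $\seg{\ls_b}j$ copied from the clan is inserted without any exchange. So is the segment $\seg Ej$ written for an arc $a\frown j$, and the following $\seg Fa$ turns it into that arc. So the value of $\bw$ is $\gamma$.

We claim that $M=\gamma$ has only one chain of type $\bw$, and determine $M^h$ by induction on $h$. Suppose $w_h$ is in the first part of the word and was written for the position $j$. Then $M^h$ vanishes at $W_j$, so its spaces at $E$ and $F$ lie in $E\cap C_j$ and $F\cap C_j$. Counting dimensions gives equality, with one exception. If $w_h$ is the first of the two segments of an arc, then the space at $F$ is that of $M^{h-1}$. In every case these two spaces generate a subrepresentation with the dimension vector of $M^h$, so they generate $M^h$.

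Now suppose $w_h=\seg{\ls_b}j$ is in the second part. Let $M'$ be the term at the end of the first part. Then $M^h/M'$ vanishes at $W_j$, so it lies in the sum of the pieces $\seg{\ls_{b'}}{j'}$ with $j'\le j$. By dimensions it equals that sum. This proves the claim, and $f_\bw$ is birational onto its image.

Next we compute $\chi(z)$ on $f_\bw^{-1}(U)$. The bundle $E$ is filtered, with one line bundle quotient for each segment $w_h=\seg Ej$. Fix such an $h$. The quotient $M^h/M^{h-1}$ consists of line bundles
\[
L_E\to L_{a_1}\to\cdots\to L_{a_g},
\]
where $a_1<\cdots<a_g$ are all the letters less than $j$. For each such letter $k$, let $\Delta_{h,k}$ be the divisor where the map with target $L_k$ vanishes. A section of $\mathrm{Hom}(L,L')$ vanishes in the class $c_1(L^*)-c_1(L'^*)$. Telescoping gives
\[
c_1(L_E^*)=c_1(L_{a_g}^*)+\sum_{k<j}[\Delta_{h,k}].
\]
All earlier segments end at letters less than $j$, so $M^{h-1}$ vanishes at $W_{a_g}$. Also $M^h$ vanishes at $W_j$. Thus $L_{a_g}$ is a line in the kernel of the map $j$, and over $U$ it is that whole kernel. So $c_1(L_{a_g}^*)=y_j$, and
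\begin{equation}\label{eq:expand}
\chi(z)=\prod_{w_h=\seg Ej}\Big((y_j-z)+\sum_{k<j}[\Delta_{h,k}]\Big).
\end{equation}

In each fiber of the vector bundle $Z_\bw$, the divisors $\Delta_{h,k}$ are distinct coordinate hyperplanes. So they meet transversally. The vanishing of the map with target $L_k$ says exactly that the line bundles preceding $L_k$ form a subrepresentation of $M^h/M^{h-1}$. Hence an intersection of divisors $\Delta_{h,k}$, with distinct indices $h$, is $Z_{\bw'}$ for the corresponding cut word $\bw'$.

By Lemma~\ref{lem:insertion}, the image of $Z_{\bw'}$ is the orbit closure of the value of $\bw'$. By Lemma~\ref{lem:quiver}(b), it meets the invariant open set $U$ exactly when this value is a clan. The containment and the dimension bound follow, since the codimension of $Z_{\bw'}$ in $Z_\bw$ is the number of cuts. Expand \eqref{eq:expand}, push forward using Lemma~\ref{lem:degree}, and apply Lemma~\ref{lem:quiver}(a) to obtain the formula.
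\end{proof}

\begin{ex}
Let $n=3$, $p=q=1$ and $\gamma=\{\seg F1,\seg E2,\li\frown3\}$, omitting subscripts. Then $X_\gamma$ has dimension $3$, and the word of $\gamma$ is $\seg F1\seg E2\seg E3\seg F\li$. Five cuttings attain the dimension bound:
\[
\begin{array}{cc|l|c}
\text{cut in }\seg E2&\text{cut in }\seg E3&\text{result}&\text{weight}\\ \hline
\text{none}&\text{none}&\gamma&(y_2-z)(y_3-z)\\
\li&\text{none}&\{\li\frown1,\ 2\frown3\}&y_3-z\\
\ls&\text{none}&\{\ls\frown1,\ \seg\ls2,\ \li\frown3\}&y_3-z\\
\li&\li&\{\li\frown1,\ \seg E2,\ \seg F3\}&1\\
\ls&\ls&\{\ls\frown1,\ \li\frown2,\ \seg\ls3\}&1
\end{array}
\]
\end{ex}

\subsection{Shrinking}
Put $I_0=0$.

\begin{lem}\label{lem:shrink}
Take the standard diamond of $\gamma$, and suppose $I_l\ne E$. Let $E'$ be a general hyperplane of $E$ containing $I_l$. Replace $E$ by $E'$ and each $I_a$ by $I_a\cap E'$. The new diamond is $B$-conjugate to the standard diamond of the clan obtained by shrinking $\gamma$ at level $l$.
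\end{lem}

\begin{proof}
The generators $e$ of the listed pieces give a basis of $E/I_l$. Write $E'=\ker\psi$, where the functional $\psi$ is nonzero on each of them. For a segment $\seg Eb$, put $f=0$.

Suppose $P'$ precedes $P$ in the list and its key is at most that of $P$. Then there is a homomorphism $P\to P'$ with $e\mapsto e'$, and with $f\mapsto f'$ if $P$ is an arc. An automorphism of the representation $\gamma$ acts on $V$ by an element of $B$ fixing the diamond. Using these homomorphisms and rescaling, we may therefore assume that $\psi(e)=1$ for the pieces $P_1,\ldots,P_r$ on which shrinking acts, and $\psi(e)=0$ for all others.

Let $k_1>\cdots>k_r$ be their keys and $b_1<\cdots<b_r$ their right ends. Only $P_1$ can be a segment. In $V$, the vector $f_s-e_s$ is a nonzero multiple of $\ep_{k_s}$ if $k_s$ is a position, and is zero otherwise. For $s\ge2$ put
\[
e'_s=e_s-e_{s-1},\qquad f'_s=f_s-f_{s-1}.
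\]
The $e'_s$ and the untouched generators span $E'$. The vectors $f_1$, $f'_s$ and the untouched generators span $F$.

Call the least $j$ with $v\in C_j$ the leading position of $v$. Then $e'_s$ has leading position $b_s$. If $k_{s-1}$ is a position, it is the leading position of $f'_s-e'_s$. Otherwise $f'_s=e'_s$ in $V$, and this vector lies in $I_a$ exactly when $\li_a\ge k_{s-1}$. Those that do, together with the untouched generators in $I_a$, span $I_a\cap E'$. So the pair $e'_s,f'_s$ plays the role of the arc $k_{s-1}\frown b_s$.

If $P_1$ is an arc, then $f_1$ has leading position $b_1$ and plays the role of $\seg F{b_1}$. If $k_r$ is a position, then $f_r-e_r\in S_1$ plays the role of $\seg{\ls_1}{k_r}$. We have thus found a basis of $V$ with distinct leading positions, in which the new diamond is the stated standard one.
\end{proof}

\section{Proofs of the theorems}\label{sec:proofs}

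Fix $D$ and $\rho$ with $\kappa(D,\rho)\le1$, and use the notation $m,K,d,J^-$ of step $i$. Also put $J_0=R_{i-1}\cap[m-1]$.

The entry at $m$ is the smallest surviving entry. The following facts are immediate from this.
\begin{itemize}
\item If $J_0\ne\varnothing$, then $J_0\in\cE_{i-1}$. If $m\notin K$, then $J_0=K$.
\item For $J\in\cE_{i-1}$ we have $\max J^-=\max J$. If $m\in J$, then $J^-\in\cE_i$.
\item Every member of $\cE_i$ is $J^-$ for a unique $J\in\cE_{i-1}$.
\end{itemize}

\subsection{Runs are well defined}

\begin{lem}\label{lem:welldefined}
At every time, the subspaces of a run satisfy $\dim V_J=|J|$, and $V_J\subseteq V_{J'}$ whenever $J\subseteq J'$. Part \textup{(1)} of each step produces a standard diamond.
\end{lem}

\begin{proof}
We first check that the index sets have the inclusions of a diamond.

For $d'<d$ we have $[d']\subseteq K^-$, so $[d']$ is an initial subset of $R_{i-1}$ that omits $m$. Hence the index sets of the $I$'s form a chain in $K$. If $m\in K$, the largest of them that omits $m$ is $J_0$, unless $J_0$ is empty.

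Suppose $K\not\subseteq[d']$ for some $d'>d$ in $D$. Then $K^-$ crosses both $d$ and $d'$. Since $K^-$ belongs to $\cE_{i-1}$ or to $\cE_i$, this contradicts $\kappa\le1$.

Suppose $J\in\cE_{i-1}$, $J\ne K$ and $J\not\subseteq[d]$. If $m\in J$, then $J^-$ and $K^-$ lie in $\cE_i$ and both cross $d$. If $m\notin J$, then $m>\max J>d$. So $[d]\not\subseteq K$, and $J$ and $K$ both cross $d$ at time $i-1$. Either case contradicts $\kappa\le1$.

The assertions about subspaces now follow by induction on time. By Lemma~\ref{lem:shrink}, shrinking intersects the $V_J$ having $m\in J$ with a general hyperplane of $V_K$ containing $V_{J_0}$ (read as $0$ if $J_0$ is empty). This lowers each of their dimensions by one. It preserves the required inclusions, because $J^-\subseteq[d']$ implies $J\subseteq[d']$, while $[d']\subseteq J^-$ with $m\in J$ implies $[d']\subseteq J_0$. Cutting preserves the inclusions because $X_{\gamma'}\subseteq X_\gamma$. The replacement of $\ep_k+\ep_j$ by $\ep_j$ in (4) is effected by an element of $B$ fixing the other retained subspaces.

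After (4), either all subspaces are coordinate subspaces, or $E$ is retained and there is a proper arc. In the second case $E$ and $F$ are incomparable. They must then be the $E$ and $F$ of the next diamond, which is again standard.
\end{proof}

\subsection{A recursion for the second factor}
Let $\rho_i$ be the standardization of the word $(\rho(a))_{a\in R_i}$, and put
\[
g_i=\Sc_{\rho_i}(x;z_{i+1},z_{i+2},\ldots).
\]
The descents of $\rho_i$ are the sizes of the members of $\cE_i$. Also $\ell(\rho_{i-1})-\ell(\rho_i)=|J_0|$.

\begin{lem}\label{lem:recursion}
With $k=|K^-|$ and $b=|J_0|+1$,
\[
g_{i-1}=\partial_b\partial_{b+1}\cdots\partial_k\Big(g_i\prod_{a\le k}(x_a-z_i)\Big).
\]
The product of operators is empty if $m\notin K$.
\end{lem}

\begin{proof}
The permutation $w=\rho_{i-1}s_b\cdots s_k$ is obtained from $\rho_{i-1}$ by moving the entry $1$ rightward from place $b$ to place $k+1$. Its last descent is $k$, and $\Sc_{\rho_{i-1}}=\partial_b\cdots\partial_k\Sc_w$.

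Let $w'$ be the standardization of $w$ with its entry $1$ erased, so that $w'=\rho_i$. It remains to show that
\[
\Sc_w(x;z_1,z_2,\ldots)=\Sc_{w'}(x;z_2,\ldots)\prod_{a\le k}(x_a-z_1)
\]
for every $w$ with last descent $k$ and $w(k+1)=1$. This family of identities is preserved by $\partial_1,\ldots,\partial_{k-1}$, so we may assume $w(1)>\cdots>w(k)$. Then $w$ and $w'$ are dominant, and both sides equal $\prod_{a\le k}\prod_{j<w(a)}(x_a-z_j)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
The subspaces of a run at time $i$ form a point of $P_i=Fl_{D(\rho_i)}\times Fl_D$. If $X$ is the closure of its $B$-orbit, put
\[
\Phi_i(X)=\int_X g_i\cdot\Sc_\pi(x;y),
\]
where $g_i$ is a class on the first factor and $\Sc_\pi$ is a class on the second. We compute the effect of step $i$ on this integral.

Suppose $m\in K$, and let $J_1\subset\cdots\subset J_h=K$ be the members of $\cE_{i-1}$ that contain $m$. Over $P_{i-1}$, choose successively hyperplanes $V'_s\subset V_{J_s}$ with $V'_s\supseteq V'_{s-1}$, starting from $V'_0=V_{J_0}$. This gives a tower of projective bundles $\varphi$, of relative dimension $k-|J_0|$. By the divided difference formula for a projective bundle, $\varphi_*$ is the operator $\partial_b\cdots\partial_k$ of Lemma~\ref{lem:recursion}. Hence
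\[
\Phi_{i-1}(X)=\int_{\varphi^{-1}(X)}\chi(z_i)\,g_i\,\Sc_\pi,
\]
where $\chi$ is formed from the bundle $E'=V'_h$. If $m\notin K$, the same formula holds with $\varphi$ the identity and $E'=E$.

The integrand is pulled back from the variety of diamonds with the dimensions reached after (2). The variety $\varphi^{-1}(X)$ is irreducible. If $m\in K$, then at its general point $E'$ is a general hyperplane containing $V_{J_0}$, and $V'_s=V_{J_s}\cap E'$. By Lemma~\ref{lem:shrink}, $\varphi^{-1}(X)$ maps onto $X_\gamma$, where $\gamma$ is the clan after (2).

Push forward to $X_\gamma$ using Lemma~\ref{lem:degree}, apply Proposition~\ref{prop:pieri}, and push each term forward to $P_i$ using Lemma~\ref{lem:degree} again. For a given cutting, let $X'\subseteq P_i$ be the resulting orbit closure. The numbers of cuts and rests add up to $k$, so
\begin{equation}\label{eq:dimstep}
\dim X'\le\dim X+(k-|J_0|)-\#\text{cuts}
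=\dim X-\ell(\rho_{i-1})+\ell(\rho_i)+\#\text{rests}.
\end{equation}
The cutting contributes exactly when no dimension is lost at any of the three stages, that is, when equality holds here. Therefore
\[
\Phi_{i-1}(X)=\sum\ \Phi_i(X')\prod_{\text{rests at }(i,j)}(y_j-z_i),
\]
summed over the cuttings with equality in \eqref{eq:dimstep}.

At time $0$, the orbit closure $X$ is the image of $X_\sigma$, so $\dim X\le\ell(\sigma)$. By \eqref{eq:integral} and Lemma~\ref{lem:degree}, $c^{\pi\rho}_\sigma(y;z)$ equals $\Phi_0(X)$ if equality holds, and is zero otherwise.

At the final time $g_i=1$, and $X$ is a Schubert variety in $Fl_D$. So $\Phi_i(X)$ is $1$ if the run goes to $\pi$, and $0$ otherwise.

Adding all the inequalities, a run from $\sigma$ to $\pi$ satisfies
\[
\ell(\pi)\le\ell(\sigma)-\ell(\rho)+\#\text{rests}.
\]
Equality holds if and only if it holds at the start and at every step. So the contributing runs are exactly those with $\delta$ rests. \qed

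\subsection{Proof of Theorem~\ref{thm:graham} and Corollary~\ref{cor:onesided}}
The product is symmetric in $x_i,x_{i+1}$ for $i\notin D$, so only permutations with $D(\sigma)\subseteq D$ occur in it. For these,
\[
c^{\pi\rho}_\sigma(y;z)=\int_{Fl_D}[X_\sigma]\,[X^\pi]\,\Sc_\rho(x;z).
\]
Translation by $w_0$ fixes the Chern classes of the tautological bundles and reverses $y_1,\ldots,y_n$. It sends $X_\sigma$ to $X^{\bar\sigma}$ and $X^\pi$ to $X_{\bar\pi}$. Hence
\[
c^{\pi\rho}_\sigma(y;z)=c^{\bar\sigma\rho}_{\bar\pi}(y_n,\ldots,y_1;z).
\]
Apply Theorem~\ref{thm:main} to the right side and set $z=y$. We get a sum over the runs from $\bar\pi$ to $\bar\sigma$ with $\delta$ rests, where a rest at $(i,j)$ has weight $y_{n+1-j}-y_i$. This weight vanishes when $i+j=n+1$.

Consider a run with no rest on that line. We claim that $E\subseteq C_{n-i}$ after the cutting in step $i$. By induction $E\subseteq C_{n+1-i}$ before it, because passing to the next step and shrinking replace $E$ by a subspace, up to the action of $B$.

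If already $E\subseteq C_{n-i}$, this closed $B$-invariant condition persists after the cutting. Otherwise the last $E$-segment of the word is $\seg Ej$ with $j=n+1-i$. It is not a rest, so it is cut, say at $k$. In any chain for the cut word, the term ending with $\seg Ek$ contains all of $E$. That term vanishes at the vertex $V/C_{j-1}$, since all its segments end at letters less than $j$. So $E\subseteq C_{j-1}$, which proves the claim.

It follows that a rest $(i,j)$ of such a run has $j\le n+1-i$, and hence $i+j\le n$. So the runs of nonzero weight are exactly those whose rests lie in the triangle. This proves Theorem~\ref{thm:graham}.

For the corollary, suppose first that $\rho$ has no descent before $r$. Then $D(\pi)\cup D(\rho)\subseteq\{r\}\cup\{s,s+1,\ldots\}$, so $\kappa\le1$ by \S\ref{ssec:kappa}.

If instead $\pi$ has no descent after $s$, use Grassmann duality. It replaces each $w$ by $w_0ww_0$ and each $y_j$ by $-y_{n+1-j}$. It preserves the equivariant structure constants and Graham positivity, and reflects descent sets. After exchanging the two factors, we are in the first case.

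For the last assertion, let $r$ be the descent of $w$ before $k$ and put $s=k$, or put $r=k$ and let $s$ be the descent after $k$. If there is no such descent, take $r=s=k$. \qed

\section{Comparison of rules}\label{sec:compare}

\subsection{Separated descents}
If $\kappa(D,\rho)=0$, then $E$ and $F$ are comparable at every cutting. No proper arc occurs, each $X_\gamma$ is a Schubert variety, and Proposition~\ref{prop:pieri} is a form of a case of the equivariant Pieri rule \cite{Ro,LRSY}. What is new for $\kappa=1$ is that the intermediate cycles are allowed to be orbit closures that are not Schubert varieties.

\subsection{Almost-separated-descent puzzles}
For almost separated pairs with $\delta=0$, runs without rests are equinumerous with the puzzles of \cite[Thm.~2]{KZ3}, since both count $c^{\pi\rho}_\sigma$. We do not have a bijection. Those puzzles arise from a limit of $R$-matrices that diverges in the equivariant setting. Runs involve no such limit, but insertion is not a local tiling rule.

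\subsection{The two rules of this paper}
Return to $\pi=213$ and $\rho=132$, now with $D=\{1,2\}$. Exactly two runs from $\bar\pi=231$ have no rest outside the triangle. They have no rests at all, and they go to $213$ and $132$. So Theorem~\ref{thm:graham} gives
\[
\Sc_{213}(x;y)\,\Sc_{132}(x;y)=\Sc_{231}(x;y)+\Sc_{312}(x;y)
\]
without the cancellation seen in Example~\ref{ex:main}.

The price is that the descents of $\rho$ must be included in $D$. For a general almost separated pair, $E$ can then be incomparable with several retained subspaces at once. A Borel subgroup has, in general, infinitely many orbits on such configurations \cite{MWZ}, and clans no longer describe them. This is where our method stops short of the statement in Remark~\ref{rmk:short}.

\end{document}
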